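\documentclass{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{con}{Convention}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[C-projective equivalence on closed manifolds]{The classification of c-projectively equivalent K\"ahler metrics with arbitrary signature on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman classified the closed, positive definite K\"ahler manifolds which admit a c-projectively equivalent metric or, what is the same, a hamiltonian $2$-form. We solve this classification problem in arbitrary signature. Unless the two metrics are affinely equivalent, the manifold is a bundle of complex projective spaces with definite, totally geodesic fibres, and the metrics are given by explicit formulas. In particular, the non-constant eigenvalues of the endomorphism relating the metrics are real and globally ordered, and they never belong to a Jordan block.
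\end{abstract}

\maketitle

\section{Introduction}

\subsection{C-projective equivalence and main result}\label{sec:model}
Let $(M,g,J)$ be a connected K\"ahler manifold of real dimension $2n\ge4$ with K\"ahler form $\omega=g(J\cdot,\cdot)$. K\"ahler metrics may have any signature, and all objects are $C^\infty$. We regard $TM$ as a complex vector bundle by means of $J$. Eigenvalues, multiplicities, ranks, traces and determinants are taken over $\C$.

Two K\"ahler metrics on $(M,J)$ are \emph{c-projectively} (or holomorph-projectively) \emph{equivalent} if they have the same curves $\gamma$ with $\nabla_{\dot\gamma}\dot\gamma\in\mathrm{span}\{\dot\gamma,J\dot\gamma\}$. The metrics equivalent to $g$ are $\hat g=|\det A|^{-1}g(A^{-1}\cdot,\cdot)$, where $A$ runs through the invertible hermitian solutions of
\begin{equation}\label{eq:main}
(\nabla_XA)Y=g(X,Y)\Lambda+g(\Lambda,Y)X+g(JX,Y)J\Lambda+g(J\Lambda,Y)JX,\qquad \Lambda=\tfrac12\grad\tr A,
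\end{equation}
see \cite{DM} and \cite[\S1.3]{BMR}. The two metrics are \emph{affinely equivalent}, that is, they have the same Levi-Civita connection, exactly when $A$ is parallel. By a \emph{solution} we always mean a hermitian one. On a closed manifold every solution becomes invertible after adding a multiple of $\Id$. The forms $\omega(A\cdot,\cdot)$ are the hamiltonian $2$-forms of \cite{ACG}. Special solutions $A=\nabla\grad f+2cf\,\Id$ come from the Tanno equation
\begin{equation}\label{eq:tanno}
f_{,ijk}+c(2f_{,k}g_{ij}+f_{,i}g_{jk}+f_{,j}g_{ik}-\bar f_{,i}J_{jk}-\bar f_{,j}J_{ik})=0,
\end{equation}
where $\bar f_{,i}=J^\alpha_if_{,\alpha}$ and $J_{ij}=g_{i\alpha}J^\alpha_j$.

We determine all closed manifolds on which \eqref{eq:main} has a non-parallel solution. They are built from the following data.

\smallskip
\noindent\textbf{The fibre.} Take real numbers $a_0<\dots<a_\ell$ with $\ell\ge1$ and integers $d_0,\dots,d_\ell\ge0$. Put
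\[
P(t)=\prod_{j=0}^\ell(t-a_j),\qquad P_j(t)=\frac{P(t)}{t-a_j},\qquad N=\ell+\sum_jd_j.
\]
Let $D$ act on $\C^{N+1}=\bigoplus_j\C^{d_j+1}$ as $a_j$ on the $j$-th summand. We equip $\CP^N$ with the Fubini--Study metric $g_{FS}$ of holomorphic sectional curvature $1$. Let $A_D$ be the endomorphism of $T_{[z]}\CP^N=z^\perp$ given by $D$ followed by orthogonal projection. It is invariant under $G=\mathrm P(U(d_0+1)\times\dots\times U(d_\ell+1))$. Cramer's rule gives
\[
\det(t-A_D)=q(t)\prod_j(t-a_j)^{d_j},\qquad\text{where}\quad q(t)=\sum_j\frac{|z_j|^2}{|z|^2}P_j(t).
\]
The roots of $q$ are functions $\rho_i$ with ranges $[a_{i-1},a_i]$, $i=1,\dots,\ell$. We write $\xi_j$ for the vector field generating the rotation $z_j\mapsto e^{\mathrm is}z_j$.

\smallskip
\noindent\textbf{The base.} Take a closed, connected K\"ahler manifold $(S,g_S,J_S,\omega_S)$ of any signature, possibly a point, and a parallel hermitian endomorphism $A_S$ with no eigenvalue in $[a_0,a_\ell]$.

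\smallskip
\noindent\textbf{The connection.} Take a principal $G$-bundle $Q\to S$ with a connection. On $M=Q\times_G\CP^N$ it induces a splitting $TM=\cV\oplus\cH$ into vertical and horizontal spaces. We require that horizontal lifts satisfy
\begin{equation}\label{eq:curv}
[X^{\cH},Y^{\cH}]-[X,Y]^{\cH}=-\frac12\sum_j\Omega_j(X,Y)\,\xi_j,\qquad \Omega_j=\omega_S(P_j(A_S)\cdot,\cdot).
\end{equation}
For instance, $M=\mathbb P(E_0\oplus\dots\oplus E_\ell)$ for hermitian vector bundles $E_j$ with curvature $\frac{\mathrm i}2(\Omega_j+\Omega)\,\Id$, where the $2$-form $\Omega$ is independent of $j$. With respect to $\cV\oplus\cH$ define
\begin{equation}\label{eq:g1}
g_1=g_{FS}\oplus g_S(q(A_S)\cdot,\cdot),\qquad J_1=J_{standard}\oplus J_S,\qquad A=A_D\oplus A_S.
\end{equation}

\smallskip
\noindent\textbf{The profile.} Take a smooth function $u>0$ on $[a_0,a_\ell]$ with $u(a_j)=1$ for all $j$. On the dense set where all $z_j\ne0$ put
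\begin{equation}\label{eq:gu}
g_u=g_1+\sum_{i=1}^\ell\frac{q'(\rho_i)}{P(\rho_i)}\Big[\Big(1-\frac1{u(\rho_i)}\Big)d\rho_i^2+\big(1-u(\rho_i)\big)(d\rho_i\circ J_1)^2\Big],
\end{equation}
and define $J_u$ by $g_u(J_u\cdot,\cdot)=g_1(J_1\cdot,\cdot)$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For any such data, $(g_u,J_u)$ extends to a K\"ahler structure on the closed manifold $Q\times_G\CP^N$, and $A$ is a non-parallel solution of \eqref{eq:main}.
\item Let $(M,g,J)$ be a closed, connected K\"ahler manifold of arbitrary signature with a non-parallel solution $A$ of \eqref{eq:main}. Then there is a constant $C\ne0$ such that $(M,Cg,J,A)$ is isomorphic to one of the structures in \textup{(1)}.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rigid}
Suppose a closed, connected K\"ahler manifold $(M,g,J)$ of arbitrary signature admits a metric which is c-projectively but not affinely equivalent to $g$. Then $M$ is a holomorphic $\CP^N$-bundle, $N\ge1$, with definite and totally geodesic fibres.

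In particular, c-projective equivalence implies affine equivalence if $M$ contains no rational curve, or if $c_1(M)=0$ in $H^2(M,\R)$. The latter holds if $g$ is Ricci-flat.
\end{cor}

\begin{rem}
Non-real eigenvalues and Jordan blocks do occur in the base. Let $S=(\C/\Z[\mathrm i])^2$, let $g_S$ be a multiple of $\mathrm{Re}(dz_1d\bar z_2)$, and let $A_S$ be $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}\lambda&1\\0&\lambda\end{smallmatrix}\right)$. If the $a_j$ and $\lambda>a_\ell$ are integers, we can scale $g_S$ so that all $\Omega_j/4\pi$ are integral. This gives examples for all $\ell$ and $d_j$. Moreover, every closed K\"ahler manifold with integral $\omega_S$ is a base, with $\ell=1$ and scalar $A_S$.
\end{rem}

\begin{rem}
Fedorova and Rosemann \cite{FR} proved that a closed K\"ahler manifold with a non-constant solution $f$ of \eqref{eq:tanno} is definite, and hence is $\CP^n$ by Tanno's theorem. For $c\ne0$ this is visible in Theorem \ref{thm:main}. The field $\grad f$ is vertical, so $\nabla\grad f$ vanishes on $\cH$ at critical points, and $A_S=2cf\,\Id$ there. As $A_S$ is parallel, this can hold at both a maximum and a minimum only if $S$ is a point.
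\end{rem}

\subsection{The Riemannian analogue and earlier work}
For positive definite $g$, the solutions of \eqref{eq:main} were classified locally in \cite{ACG} and on closed manifolds in \cite{ACGT}. Our models are those of \cite{ACGT} with a more general base. The proof in \cite{ACGT} starts from the facts that $A$ is diagonalisable with real eigenvalues and that the isometry group is compact. Neither is available for indefinite metrics.

In arbitrary signature, Bolsinov, Matveev and Rosemann \cite{BMR} found the local form of $(g,A)$ near almost every point; see \cite{CEMN} for the general theory. They named the topology of the closed examples as a subject for further work, and pointed out that in general the eigenvalues of $A$ are no longer globally ordered. The global theorems known to us need an additional hypothesis: the Tanno equation \cite{FR}, a solution space of dimension at least three \cite{FKMR}, or a non-affine c-projective vector field \cite{BMR}. Each of these forces $M=\CP^n$. Theorem \ref{thm:main} needs no such hypothesis. Its main difficulty lies at the points where eigenvalues collide, about which the local form says nothing.

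We use several known ideas. The maximum principle was applied to complex eigenvalues of geodesically equivalent metrics in \cite{BM}. The connectedness of level sets is due to Atiyah \cite{At}, and our volume computation is of Duistermaat--Heckman type \cite{DH}. Definiteness is read off from Hessians at extrema, as in \cite{MM,FR}. A positive definite relative of Lemma \ref{lem:end} appears in \cite{DeM}, and Lemmas \ref{lem:lattice} and \ref{lem:twist} adapt arguments of toric geometry from \cite{ACGT}.

\subsection{Organisation of the paper}
Section \ref{sec:local} recalls the local theory and attaches Killing potentials to a solution. In Section \ref{sec:order} we show that the non-constant eigenvalues are real, and that they cross neither each other nor the constant ones. In Section \ref{sec:def} we study the endpoints of their ranges and find that $g$ is definite on the corresponding eigenspaces. In Section \ref{sec:tanno} we deform the metric so that the Tanno equation holds along these eigenspaces. Tanno's theorem then identifies the fibres, and Section \ref{sec:proof} completes the proof.

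\section{Solutions of \eqref{eq:main} give rise to Killing potentials}\label{sec:local}

\subsection{The local form}
A point is \emph{regular} if, near it, the number of distinct eigenvalues of $A$ is constant and each eigenvalue is either constant or has non-zero differential. Regular points form an open dense set. We use the following result of \cite[\S1.3, Theorem 1.5]{BMR}, with the metric on the space of the $\rho_i$ written in Levi-Civita's form.

\begin{thm}[\cite{BMR}]\label{thm:local}
Near a regular point let $\rho_1,\dots,\rho_\ell$ be the non-constant eigenvalues of $A$, and write $q(t)=\prod_i(t-\rho_i)=\sum_{r=0}^\ell(-1)^r\sigma_rt^{\ell-r}$.
\begin{enumerate}
\item The eigenvalues $\rho_i$ are simple. The fields $K_r=J\grad\sigma_r$, $1\le r\le\ell$, are commuting holomorphic Killing fields, pointwise linearly independent over $\C$.
\item Suppose the $\rho_i$ are real. Then $M$ is locally the product of a domain with coordinates $\rho_i,t_r$ and a K\"ahler manifold $(g_c,\omega_c)$ with a parallel hermitian endomorphism $A_c$, in such a way that $K_r=\partial/\partial t_r$ and
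\begin{equation}\label{eq:local}
\begin{aligned}
g&=\sum_i\Big(\frac{q'(\rho_i)}{\Theta_i(\rho_i)}d\rho_i^2+\frac{\Theta_i(\rho_i)}{q'(\rho_i)}\eta_i^2\Big)+g_c(q(A_c)\cdot,\cdot),\\
\omega&=\sum_id\rho_i\wedge\eta_i+\omega_c(q(A_c)\cdot,\cdot),\qquad \eta_i=\sum_r\frac{\partial\sigma_r}{\partial\rho_i}(dt_r+\zeta_r).
\end{aligned}
\end{equation}
Here the $\Theta_i$ are functions of one variable without zeros, and the $\zeta_r$ are $1$-forms on the second factor with $d\zeta_r=(-1)^r\omega_c(A_c^{\ell-r}\cdot,\cdot)$. The endomorphism $A$ equals $\rho_i$ on $\C\grad\rho_i$, and it is the lift of $A_c$ on the common kernel of all $d\rho_i,\eta_i$.
\item Conversely, wherever the $\rho_i$ are distinct and $q(A_c)$ is invertible, these formulas define a K\"ahler structure and a solution of \eqref{eq:main}. Neither $\omega$ nor $A$ depends on the $\Theta_i$.
\end{enumerate}
\end{thm}

Put $h(Y,X)=g(Y,X)+\mathrm i\,g(Y,JX)$. This hermitian form is complex linear in $Y$, and \eqref{eq:main} reads $(\nabla_XA)Y=h(Y,X)\Lambda+h(Y,\Lambda)X$. Thus for every complex linear endomorphism $B$,
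\begin{equation}\label{eq:trace}
\tr(B\,\nabla_XA)=h(B\Lambda,X)+h(BX,\Lambda).
\end{equation}

\begin{lem}\label{lem:global}
On all of $M$ we have $\det(t-A)=p_c(t)q(t)$, where $p_c$ has constant coefficients and $q$ agrees near every regular point with the polynomial in Theorem \ref{thm:local}. The $K_r$ are commuting holomorphic Killing fields on $M$. The set $M^\circ$ where they are linearly independent over $\C$ is open, dense and connected. For $t\in\R$,
\begin{equation}\label{eq:grad}
(t-A)\grad q(t)=-2q(t)\Lambda.
\end{equation}
\end{lem}

\begin{proof}
Let $p(t)=\det(t-A)$. By Theorem \ref{thm:local} and continuity, the fields $J\grad p(t)$ are commuting holomorphic Killing fields on $M$. A Killing field which vanishes on an open set is zero. Hence an affine relation between the coefficients of $p$ holds everywhere once it holds on an open set. Near a regular point $p=p_cq$, and divisibility by $p_c$ is a system of such relations. So $p_c$ is the greatest common divisor of the polynomials $p_x$, $x\in M$, and the coefficients of $q=p/p_c$ are affine functions of those of $p$.

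The complement of $M^\circ$ is the zero set of the non-zero holomorphic section $K_1^{1,0}\wedge\dots\wedge K_\ell^{1,0}$, which gives the claims on $M^\circ$. For large $t$, \eqref{eq:trace} gives $d\log q(t)(X)=-2g((t-A)^{-1}\Lambda,X)$. This proves \eqref{eq:grad}, both sides of which are polynomial in $t$.
\end{proof}

If $\ell=0$, then $\Lambda=0$ and $A$ is parallel.

\begin{con}
Until the end of Section \ref{sec:tanno}, $M$ is closed and $A$ is not parallel, so that $\ell\ge1$.
\end{con}

The map $(\sigma_1,\dots,\sigma_\ell)$ is a submersion on $M^\circ$. In particular none of the functions $q(t)$, $t\in\R$, is constant. We denote the zero set of $q(t)$ by $Z_t\subset M$.

\subsection{The sets $Z_t$ are connected}

\begin{lem}\label{lem:morse}
For $t\in\R$, the function $f=q(t)$ is a Morse--Bott function with $J$-invariant Hessian, and $\Hess f\neq0$ at every critical point. The set $Z_t$ is connected or empty. If $f$ has a local extremum at a point of $Z_t$, then $Z_t$ is a component of the critical set and $f$ does not change sign on $M$.
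\end{lem}

\begin{proof}
Since $K=J\grad f$ is Killing, $\Hess f$ is $J$-invariant. At a zero $x$ of $K$ we have $(\nabla K)_x\ne0$, because $K\not\equiv0$. In normal coordinates at $x$ the field $K$ is linear, so its zero set near $x$ is the exponential image of $\ker(\nabla K)_x=\ker\Hess_xf$. Thus $f$ is Morse--Bott, its critical manifolds are complex, and all indices and coindices are even. On a closed, connected manifold, a Morse--Bott function with no critical manifold of index or coindex $1$ has connected level sets \cite[Lemma 2.1]{At}.

The critical manifold through a local extremum is open and closed in its level set, and so is the whole level set. It has real codimension at least $2$, so its complement is connected.
\end{proof}

\section{The non-constant eigenvalues are real and globally ordered}\label{sec:order}

This section is devoted to the following statement.

\begin{thm}\label{thm:order}
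\begin{enumerate}
\item The roots $\rho_1\le\dots\le\rho_\ell$ of $q$ are real at all points of $M$.
\item The sets $I_i=\rho_i(M^\circ)$ are open intervals $(\alpha_i,\beta_i)$ with $\beta_i\le\alpha_{i+1}$. They contain no root of $p_c$.
\item There is a smooth function $\Theta$ without zeros on $\bigcup I_i$ such that on $U_i=\rho_i^{-1}(I_i)$
\begin{equation}\label{eq:theta}
g(\grad\rho_i,\grad\rho_i)=\Theta(\rho_i)/q'(\rho_i).
\end{equation}
\item We have $M^\circ=\bigcap U_i$, all points of $M^\circ$ are regular, and $(\rho_1,\dots,\rho_\ell)$ maps $M$ onto $\prod[\alpha_i,\beta_i]$.
\end{enumerate}
\end{thm}

\subsection{The roots of $q$ are real}

\begin{lem}\label{lem:real}
At every point of $M$, all roots of $q$ are real.
\end{lem}

\begin{proof}
Otherwise, the largest imaginary part of a root of $q$ on $M$ is positive. Let it be attained by the root $t_0$ at the point $x_0$. Choose a disc around $t_0$ whose closure lies in the upper half plane and contains no other eigenvalue of $A_{x_0}$. Near $x_0$, let $\Pi$ be the spectral projector of $A$ for this disc. Its adjoint $\Pi^*$ is the spectral projector for the conjugate disc, so $\Pi\Pi^*=\Pi^*\Pi=0$.

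Up to an additive constant, the smooth function $\tau=\tr(A\Pi)$ is the sum of the roots of $q$ in the disc. Hence $\mathrm{Im}\,\tau$ has a local maximum at $x_0$. By \eqref{eq:trace},
\[
d\tau(X)=\tr(\Pi\,\nabla_XA)=h(\Lambda,\Pi^*X)+h(\Pi X,\Lambda).
\]
The almost complex structure $J'=J(\Id-2\Pi^*)$ satisfies $\Pi J'=J\Pi$ and $\Pi^*J'=-J\Pi^*$. It follows that $d\tau\circ J'=\mathrm i\,d\tau$. Thus $(X+\mathrm iJ'X)\tau=0$ for every vector field $X$, where $\mathrm i$ now multiplies the values of functions. Applying $X-\mathrm iJ'X$ we obtain
\[
\big(X^2+(J'X)^2+J'[X,J'X]\big)\tau=0.
\]
The sum of these operators over a local frame is a real elliptic operator without term of order zero, and it annihilates $\mathrm{Im}\,\tau$. By Hopf's maximum principle $\mathrm{Im}\,\tau$ is constant near $x_0$. Then so is $\tau$, as $d\tau\circ J'=\mathrm i\,d\tau$. But at a nearby regular point $d\tau$ is a non-empty sum of the linearly independent forms $d\rho_i$, a contradiction.
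\end{proof}

A polynomial with a multiple real root is a limit of real polynomials with non-real roots. Since $(\sigma_1,\dots,\sigma_\ell)$ is open on $M^\circ$, the roots of $q$ are simple there. So the $\rho_i$ are continuous on $M$, and on $M^\circ$ they are smooth with independent differentials. Consequently $I_i$ is an open interval $(\alpha_i,\beta_i)$ and $\rho_i(M)=[\alpha_i,\beta_i]$.

\subsection{The intervals $I_i$ are disjoint}

\begin{lem}\label{lem:multiple}
If $t$ is a multiple root of $q$ at some point $x$, then $q(t)$ does not change sign on $M$.
\end{lem}

\begin{proof}
Let $k\ge2$ be the multiplicity. Near $x$ write the $k$ roots close to $t$ as $t+y_1,\dots,t+y_k$. Symmetric polynomials in the $y_i$ are smooth functions, and $q(t)$ is the product of $y_1\cdots y_k$ and a smooth function without zeros. By Lemma \ref{lem:real} the smooth function $\sum y_i^2$ is non-negative, and it vanishes at $x$. Hence $y_i=O(r)$, where $r$ is a coordinate distance from $x$, and $q(t)=O(r^k)$. So $x$ is a critical point of $q(t)$, and $k=2$ by Lemma \ref{lem:morse}.

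From $4y_1y_2\le(y_1+y_2)^2$ we see that $\Hess_x(y_1y_2)$ is non-positive on the kernel of $d(y_1+y_2)$. This kernel meets every complex line non-trivially. The Hessian is $J$-invariant, being a multiple of $\Hess_xq(t)$, so it is non-positive on all of $T_xM$. Thus the Morse--Bott function $q(t)$ has a local extremum at $x$, and Lemma \ref{lem:morse} applies.
\end{proof}

Let $t\in I_i$. Then $q(t)$ has a non-critical zero and so changes sign. By Lemma \ref{lem:multiple}, $t$ is nowhere a multiple root. The connected set $Z_t$ is therefore the \emph{disjoint} union of the closed sets $\rho_k^{-1}(t)$, and only $\rho_i^{-1}(t)$ can be non-empty. This proves $\beta_i\le\alpha_{i+1}$. It also shows that $\rho_i\colon U_i\to I_i$ is smooth and proper with connected level sets, and that $q'(\rho_i)$ has the constant sign $(-1)^{\ell-i}$ on $U_i$.

The smooth function $T_i=q'(\rho_i)\,g(\grad\rho_i,\grad\rho_i)$ on $U_i$ satisfies $dT_i\wedge d\rho_i=0$, by \eqref{eq:local} and continuity. Hence it is constant on each regular level set of $\rho_i$. By Sard's theorem, two points of $M^\circ$ on the same level can be approximated by pairs of points on a common regular level. So $T_i=\Theta(\rho_i)$ on $M^\circ$ for a function $\Theta$ on $I_i$, which is smooth since $\rho_i$ is a submersion on $M^\circ$. By density, \eqref{eq:theta} holds on $U_i$.

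\subsection{The intervals $I_i$ contain no constant eigenvalue}
Let $m_i$ be the image of the measure $|q'(\rho_i)|^{-1}\mathrm{vol}_g$ under $\rho_i\colon U_i\to I_i$. It is locally finite, since $\rho_i$ is proper.

\begin{lem}\label{lem:volume}
Neither $p_c$ nor $\Theta$ has a zero in $I_i$, and $m_i=\mathrm{const}\cdot|p_c(t)|\,dt$.
\end{lem}

\begin{proof}
Let $I$ be a component of $I_i\setminus\{p_c=0\}$. At a point of $M^\circ$ with $\rho_i\in I$, the eigenvalue $\rho_i$ of $A$ is simple, so its eigenspace is a non-degenerate complex line. By \eqref{eq:grad} this line contains the non-zero vector $\grad\rho_i$. Hence $\Theta$ has no zero in $I$.

In the coordinates of \eqref{eq:local}, the volume density depends on $\rho_i$ only through the factor $|p_c(\rho_i)q'(\rho_i)|$. Therefore, for $\varphi\in C_0^\infty(I)$,
\[
\dv\big(\varphi(\rho_i)\grad\rho_i\big)=\frac{(p_c\Theta\varphi)'(\rho_i)}{p_c(\rho_i)\,q'(\rho_i)}
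\]
at regular points, and so on all of $\rho_i^{-1}(I)$. Every $\psi\in C^\infty_0(I)$ has the form $p_c\Theta\varphi$. The divergence theorem gives $\int_I\psi'p_c^{-1}\,dm_i=0$, whence $m_i=\mathrm{const}\cdot|p_c|\,dt$ on $I$.

If $\lambda\in I_i$ were a root of $p_c$, we would obtain $m_i((\lambda,\lambda+\varepsilon))=O(\varepsilon^2)$. But $\rho_i$ is a submersion at some point where it equals $\lambda$, so $m_i((\lambda,\lambda+\varepsilon))\ge\delta\varepsilon$ for some $\delta>0$ and all small $\varepsilon$. Hence $I=I_i$.
\end{proof}

At a point of $\bigcap U_i$, the vectors $\grad\rho_i$ are non-zero by \eqref{eq:theta}, and they are eigenvectors for distinct eigenvalues. So the point lies in $M^\circ$, and it is regular. The submersion $(\rho_1,\dots,\rho_\ell)\colon M^\circ\to\prod I_i$ is thus proper, hence surjective. As $M$ is compact, its image is $\prod[\alpha_i,\beta_i]$. Theorem \ref{thm:order} is proved.

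\section{The metric is definite on the eigenspaces of the non-constant eigenvalues}\label{sec:def}

Let $\cV$ be the sum of the generalised eigenspaces of $A$ for the eigenvalues in $[\alpha_1,\beta_\ell]$. All other eigenvalues are constant, so $\cV$ is a smooth non-degenerate subbundle of $TM$. Put $\cH=\cV^\perp$. We now prove the following.

\begin{thm}\label{thm:def}
There are numbers $a_0<\dots<a_\ell$ with $I_i=(a_{i-1},a_i)$. Let $P(t)=\prod(t-a_j)$. After multiplying $g$ by a non-zero constant, $g$ is positive definite on $\cV$ and $\Theta=-uP$, where $u$ is a smooth positive function on $[a_0,a_\ell]$ with $u(a_j)=1$ for all $j$.
\end{thm}

\subsection{There are no Jordan blocks at the endpoints}

\begin{lem}\label{lem:end}
Let $a$ be an endpoint of $I_i$. Then $Z_a$ is a connected complex submanifold on which $q(a)$ is extremal. Its normal bundle $\nu_a=(TZ_a)^\perp$ is definite, and $A=a$ on $\nu_a$. There is a constant $\kappa_a\ne0$ such that, along $Z_a$, the endomorphism $\nabla\grad q(a)$ is $\kappa_a$ times the orthogonal projector onto $\nu_a$. Moreover,
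\begin{equation}\label{eq:kappa}
\lim_{I_i\ni t\to a}\frac{\Theta(t)}{t-a}=-2\kappa_a,
\end{equation}
and at some point of $Z_a$ the space $\nu_a$ is the whole generalised eigenspace of $a$.
\end{lem}

\begin{proof}
As $a$ lies in none of the $I_k$, the function $f=q(a)$ has no zero on the connected dense set $M^\circ$ and does not change sign. By Theorem \ref{thm:order}(4) there is a point $x$ with $\rho_i(x)=a$ and $\rho_k(x)\in I_k$ for $k\ne i$. By Lemma \ref{lem:morse}, $Z_a$ is a connected complex critical manifold. Let $e$ be its complex codimension, and let $d\ge0$ be the multiplicity of $a$ as a root of $p_c$. The endomorphism $H=\nabla\grad f$ has rank $e$ and image $\nu_a$ along $Z_a$. Differentiating \eqref{eq:grad} with $t=a$ gives
\begin{equation}\label{eq:AH}
(a-A)H=0\qquad\text{along }Z_a.
\end{equation}

Near $x$, the function $\rho_i$ is smooth and $f=(a-\rho_i)R$, where $R=\prod_{k\ne i}(a-\rho_k)$ is smooth and $R(x)=q'_x(a)\ne0$. So $\rho_i-a$ vanishes to second order along $Z_a$, and the set $\{0<|\rho_i-a|<\varepsilon\}$ has volume at least $\delta\varepsilon^e$ for some $\delta>0$. By Lemma \ref{lem:volume} and the boundedness of $q'(\rho_i)$, this volume is $O(\varepsilon^{d+1})$. Hence $e\ge d+1$.

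On the other hand, the eigenvalue $a$ of $A_x$ has algebraic multiplicity $d+1$. By \eqref{eq:AH}, $\im H_x$ must be the whole generalised eigenspace. In particular it is non-degenerate, and $T_xM=\ker H_x\oplus\im H_x$.

The semidefinite form $\Hess_xf$ is thus definite on $\im H_x$. Since $H_x$ is self-adjoint for this form, it is diagonalisable over $\R$. Let $H_xY=\kappa Y$ with $\kappa\ne0$ and $Y\neq0$; then $g(Y,Y)\ne0$. Along a curve through $x$ with velocity $Y$, \eqref{eq:theta} gives
\[
2\kappa=\lim\frac{g(\grad f,\grad f)}{f}=\lim\frac{R^2\,\Theta(\rho_i)}{q'(\rho_i)\,(a-\rho_i)R}=-\lim\frac{\Theta(\rho_i)}{\rho_i-a}.
\]
On this curve $\rho_i$ takes all values in $I_i$ close to $a$. So the limit \eqref{eq:kappa} exists, and $H_x$ has only one non-zero eigenvalue $\kappa_a$. The second covariant derivative of a Killing field vanishes at its zeros. Hence $H$ is parallel along the connected manifold $Z_a$, and what we found for $H$ at $x$ holds along $Z_a$.
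\end{proof}

Put $\xi_a=\kappa_a^{-1}J\grad q(a)$. The flow of $\xi_a$ fixes $Z_a$ and rotates $\nu_a$ with unit speed. If $a\ne a'$, then $\nu_a\perp\nu_{a'}$ along $Z_a\cap Z_{a'}$, because these spaces lie in different eigenspaces of $A$.

\subsection{Neighbouring intervals touch}

\begin{lem}\label{lem:lattice}
We have $I_i=(a_{i-1},a_i)$ for numbers $a_0<\dots<a_\ell$, and $\kappa_{a_j}/P'(a_j)$ is independent of $j$.
\end{lem}

\begin{proof}
Choose pairwise distinct numbers $e_i\in\{\alpha_i,\beta_i\}$ and a point $x$ with $\rho_i(x)=e_i$ for all $i$. The fields $\xi_{e_i}$ form a basis of $\mathfrak t=\mathrm{span}_\R\{K_1,\dots,K_\ell\}$. Indeed, the absolute value of their determinant with respect to the $K_r$ is
\begin{equation}\label{eq:covol}
\prod_{i<k}|e_k-e_i|\Big/\prod_i|\kappa_{e_i}|.
\end{equation}
The time-$2\pi$ flow of $\sum s_i\xi_{e_i}$ fixes $x$. It acts on $\nu_{e_i}$ by $\exp(2\pi\mathrm is_i)$, and trivially on the orthogonal complement of these spaces. An isometry is determined by its $1$-jet at a point. So $\bigoplus\Z\xi_{e_i}$ is the set of all fields in $\mathfrak t$ whose time-$2\pi$ flow is the identity, and \eqref{eq:covol} does not depend on the choice of the $e_i$.

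Suppose $\beta_i<\alpha_{i+1}$. Fix $e_k=\alpha_k$ for $k<i$ and $e_k=\beta_k$ for $k>i+1$. All four choices of $(e_i,e_{i+1})$ are then allowed. Comparing the four values of \eqref{eq:covol} gives
\[
(\alpha_{i+1}-\alpha_i)(\beta_{i+1}-\beta_i)=(\beta_{i+1}-\alpha_i)(\alpha_{i+1}-\beta_i).
\]
But the difference of the two sides is $(\beta_i-\alpha_i)(\beta_{i+1}-\alpha_{i+1})>0$. Hence $\beta_i=\alpha_{i+1}$.

Now let the $e_i$ be the numbers $a_0,\dots,a_\ell$ with $a_j$ omitted. Then \eqref{eq:covol} shows that $|\kappa_{a_j}/P'(a_j)|$ is independent of $j$. By \eqref{eq:kappa}, $\Theta$ extends continuously to $[a_0,a_\ell]$, vanishes exactly at the $a_j$, and has derivative $-2\kappa_{a_j}\ne0$ there. So the signs of the $\kappa_{a_j}$ alternate, as do those of the $P'(a_j)$.
\end{proof}

Replacing $g$ by $Cg$ preserves \eqref{eq:main} and divides $\Theta$ and the $\kappa_a$ by $C$. We choose $C$ so that $2\kappa_{a_j}=P'(a_j)$. Then $u=-\Theta/P$ is continuous on $[a_0,a_\ell]$, has no zero and equals $1$ at the $a_j$. Hence $u>0$.

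\subsection{The metric is positive definite on $\cV$}
On $M^\circ$ the $\rho_i$ strictly interlace the $a_j$, so that
\[
g(\grad\rho_i,\grad\rho_i)=-u(\rho_i)\frac{P(\rho_i)}{q'(\rho_i)}>0\qquad\text{and}\qquad\frac{q(a_j)}{\kappa_{a_j}}=\frac{2q(a_j)}{P'(a_j)}>0.
\]
Thus $q(a_j)/\kappa_{a_j}$ is minimal on $Z_{a_j}$, and $\nu_{a_j}$ is positive definite by Lemma \ref{lem:end}. At some point, $\nu_{a_j}$ is the whole generalised eigenspace of $a_j$. At nearby points the sum of the generalised eigenspaces for the eigenvalues close to $a_j$ is therefore positive definite. It contains the generalised eigenspace $W_j$ of $a_j$.

Over the connected set $M^\circ$, $W_j$ is a non-degenerate subbundle, so it is positive definite there. Hence $\cV=\bigoplus_i\C\grad\rho_i\oplus\bigoplus_jW_j$ is positive definite over $M^\circ$. Being non-degenerate, it is positive definite everywhere. In particular $A$ is diagonalisable on $\cV$.

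\subsection{The function $u$ is smooth}
Let $Z=Z_{a_1}\cap\dots\cap Z_{a_{\ell-1}}$, with $Z=M$ if $\ell=1$. The normal bundles are definite and mutually orthogonal, so $Z$ is a submanifold. The field $\grad\sigma_1$ commutes with the $\xi_{a_k}$ and hence is tangent to $Z$. On $Z$ we have
\[
q(t)=(t-\rho)\prod_{0<k<\ell}(t-a_k),\qquad\rho=\sigma_1-\sum_{0<k<\ell}a_k,
\]
and $\rho(Z)=[a_0,a_\ell]$ by Theorem \ref{thm:order}(4). On $M^\circ$, and by continuity wherever the roots of $q$ are simple,
\begin{equation}\label{eq:norm}
g(\grad\sigma_1,\grad\sigma_1)=-\sum_iu(\rho_i)\frac{P(\rho_i)}{q'(\rho_i)}.
\end{equation}
The sum $W=-\sum_iP(\rho_i)/q'(\rho_i)$ is a polynomial in the $\sigma_r$, and its terms are positive on $M^\circ$. So $g(\grad\sigma_1,\grad\sigma_1)\ge W\min u$ on all of $M$. On $Z$ we have $W=(\rho-a_0)(a_\ell-\rho)$. It follows that $\rho$ is a submersion on $Z$ wherever $a_0<\rho<a_\ell$. Now \eqref{eq:norm} and continuity give
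\begin{equation}\label{eq:edge}
g(\grad\sigma_1,\grad\sigma_1)=u(\rho)(\rho-a_0)(a_\ell-\rho)\qquad\text{on }Z.
\end{equation}
Hence $u$ is smooth on $(a_0,a_\ell)$.

Let $\gamma(s)$ be a geodesic starting in $Z\cap Z_{a_0}$ with non-zero velocity in $\nu_{a_0}$. It is fixed by the flows of $\xi_{a_1},\dots,\xi_{a_{\ell-1}}$, so it lies in $Z$. The time-$\pi$ flow of $\xi_{a_0}$ preserves $\sigma_1$ and maps $\gamma(s)$ to $\gamma(-s)$. So $\rho$ and the left side of \eqref{eq:edge} are even along $\gamma$, and hence are smooth functions of $s^2$ \cite{Wh}. By Lemma \ref{lem:end}, $(\rho\circ\gamma)''(0)\ne0$, so $s^2$ is a smooth function of $\rho$. By \eqref{eq:edge}, $u$ is smooth up to $a_0$. The same argument applies at $a_\ell$, and Theorem \ref{thm:def} is proved.

\section{After a change of the profile, the Tanno equation holds along $\cV$}\label{sec:tanno}

We keep the normalisation of Theorem \ref{thm:def} and call $u$ the \emph{profile} of $(g,J,A)$. Let $d_j$ be the multiplicity of $a_j$ as a root of $p_c$, so that $\cV$ has rank $N=\ell+\sum d_j$.

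\subsection{The profile can be chosen freely}

\begin{lem}\label{lem:twist}
Let $\tilde u>0$ be smooth on $[a_0,a_\ell]$ with $\tilde u(a_j)=1$. Replace $\Theta$ by $\tilde\Theta=-\tilde uP$ in \eqref{eq:local}. The resulting metric on $M^\circ$ extends to a K\"ahler structure $(\tilde g,\tilde J)$ on $M$ with K\"ahler form $\omega$, for which $A$ is a solution of \eqref{eq:main} with profile $\tilde u$.
\end{lem}

\begin{proof}
In \eqref{eq:local} we have $\eta_i=\pm\frac{q'(\rho_i)}{\Theta(\rho_i)}d\rho_i\circ J$. So $\tilde g$ is given on all of $M^\circ$ by
\begin{equation}\label{eq:twist}
\tilde g=g+\sum_iq'(\rho_i)\big[\varphi(\rho_i)\,d\rho_i^2+\psi(\rho_i)\,(d\rho_i\circ J)^2\big],\qquad\varphi=\frac{\tilde u-u}{u\tilde uP},\quad\psi=\frac{u-\tilde u}{u^2P}.
\end{equation}
The functions $\varphi$ and $\psi$ are smooth on $[a_0,a_\ell]$, and we extend them smoothly to $\R$. We have $q'(\rho_i)d\rho_i=-\sum_r(-1)^r\rho_i^{\ell-r}d\sigma_r$. Hence $\tilde g-g$ is a combination of the tensors $d\sigma_r\,d\sigma_s$ and $(d\sigma_r\circ J)(d\sigma_s\circ J)$ with coefficients of the form $\sum_i\chi(\rho_i)/q'(\rho_i)$, $\chi\in C^\infty(\R)$.

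Such a sum is a divided difference of $\chi$, hence a smooth symmetric function on $\R^\ell$. By Glaeser's theorem \cite{Gl} it is a smooth function of the $\sigma_r$. So $\tilde g$ extends smoothly to $M$, and so does $\tilde J$, which is defined by $\tilde g=\omega(\cdot,\tilde J\cdot)$. By density $\tilde J^2=-\Id$, so $\tilde g$ is non-degenerate. The K\"ahler condition and \eqref{eq:main} hold on $M^\circ$ by Theorem \ref{thm:local}(3), and therefore on $M$.
\end{proof}

Changing the profile back from $\tilde u$ to $u$ recovers $g$. When the initial profile is $1$, formula \eqref{eq:twist} is \eqref{eq:gu}.

\subsection{If $u=1$, the leaves of $\cV$ are Fubini--Study spaces}

\begin{lem}\label{lem:geod}
For any profile, $\cV$ is integrable. Its leaves are totally geodesic, and they are complete, positive definite K\"ahler manifolds.
\end{lem}

\begin{proof}
On $M^\circ$ we have $2\Lambda=\sum\grad\rho_i$, so $\Lambda$ is a section of $\cV$. Let $\Pi$ be the orthogonal projector onto $\cV$, and let $X\in\cV$. By \eqref{eq:main}, $\nabla_XA$ commutes with $\Pi$. Differentiating $[A,\Pi]=0$ gives $[A,\nabla_X\Pi]=0$. But $\nabla_X\Pi$ interchanges $\cV$ and $\cH$, on which $A$ has disjoint spectra. Hence $\nabla_X\Pi=0$, and $\cV$ is integrable with totally geodesic leaves. These are complete, because $g|_\cV$ is the restriction of a Riemannian metric on the closed manifold $M$.
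\end{proof}

We recall some facts about $(\CP^N,g_{FS})$. The functions $F$ for which $J\grad F$ is Killing are $F_D=\langle Dz,z\rangle/|z|^2$, where $D$ is any hermitian matrix. They solve \eqref{eq:tanno} with $c=\frac14$. The endomorphism $A_D$, defined as in Section \ref{sec:model}, equals $F_D\,\Id+2\nabla\grad F_D$ and solves \eqref{eq:main}. For $|z|=1$ we have $g_{FS}=4\,\mathrm{Re}\langle\cdot,\cdot\rangle$ on $z^\perp$ and $2\grad F_D=Dz-F_Dz$. The block form of $D$ with respect to $\C z\oplus z^\perp$, which is essentially the extended operator of \cite{FR}, gives
\begin{equation}\label{eq:schur}
\det(t-D)=\det(t-A_D)\Big(t-F_D-g_{FS}\big((t-A_D)^{-1}\grad F_D,\grad F_D\big)\Big).
\end{equation}

\begin{lem}\label{lem:leaf}
Suppose $u=1$. Then each leaf of $\cV$, with the restrictions of $g$, $J$ and $A$, is isomorphic to $(\CP^N,g_{FS},J_{standard},A_D)$, where $D$ has the eigenvalues $a_j$ with multiplicities $d_j+1$.
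\end{lem}

\begin{proof}
Put $F=\sum_ja_j-\sigma_1$ and $v=\grad q(t)$, so that $\grad F=-2\Lambda$. By \eqref{eq:theta} and the partial fraction expansion of $P/q$,
\begin{equation}\label{eq:pair}
2g(v,\Lambda)=q(t)\sum_i\frac{P(\rho_i)}{q'(\rho_i)(t-\rho_i)}=P(t)-(t-F)q(t)
\end{equation}
on $M^\circ$. The outer terms agree on all of $M$. We claim that
\begin{equation}\label{eq:hess}
4\nabla_Y\Lambda=(F-A)Y\qquad\text{for all }Y\in\cV.
\end{equation}
It suffices to check this on $M^\circ$. There $\cV$ is spanned over $\C$ by the vectors $v$, $t\in\R$, and the eigenspaces $W_j$. The gradient fields $v$ and $\Lambda$ commute. So \eqref{eq:pair} and \eqref{eq:grad} give
\[
4\nabla_v\Lambda=2\grad g(v,\Lambda)=-(t-F)v-2q(t)\Lambda=(F-A)v.
\]
Next let $Y\in W_j$ and $t=a_j$. Differentiate \eqref{eq:grad} in any direction $X$ and pair with $Y$. Since $g(\Lambda,Y)=g(J\Lambda,Y)=g(J\Lambda,v)=0$, equation \eqref{eq:main} yields
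\[
g(v,\Lambda)\,g(X,Y)=2q(a_j)\,g(\nabla_X\Lambda,Y)=2q(a_j)\,g(\nabla_Y\Lambda,X).
\]
Here $q(a_j)\ne0$ and $2g(v,\Lambda)=(F-a_j)q(a_j)$. This proves \eqref{eq:hess}.

On a leaf, \eqref{eq:hess} says that $A=F\,\Id+2\nabla\grad F$. Substituting this in \eqref{eq:main}, we find that $F$ solves the Tanno equation \eqref{eq:tanno} with $c=\frac14$ on the leaf. If $F$ were constant on the leaf, all roots of $q$ would equal $F$ there. Then \eqref{eq:pair} would give $P=(t-F)^{\ell+1}$, which is false.

By Tanno's theorem \cite{Ta}, a complete, connected, positive definite K\"ahler manifold with a non-constant solution of this equation is covered by $(\CP^N,g_{FS})$. (For $N=1$ one can also read off the Gauss curvature $-\Theta''/2=1$ from \eqref{eq:local}.) The covering is trivial, as every automorphism of $\CP^N$ has a fixed point.

Since $J\grad F$ is Killing, $F=F_D$ and $A=A_D$ on the leaf for some hermitian matrix $D$. By \eqref{eq:grad} and \eqref{eq:pair}, the last factor in \eqref{eq:schur} is $t-F+2g(v,\Lambda)/q(t)=P(t)/q(t)$. Also $\det(t-A|_\cV)=q(t)\prod(t-a_j)^{d_j}$. Hence $\det(t-D)=\prod(t-a_j)^{d_j+1}$.
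\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

On $\CP^N$ we have $\xi_j=2J\grad(|z_j|^2/|z|^2)$. So the right side of \eqref{eq:curv} equals
\begin{equation}\label{eq:curv2}
-J\grad^{\cV}\omega_S(q(A_S)X,Y)=-\sum_{r=1}^\ell(-1)^r\omega_S(A_S^{\ell-r}X,Y)\,K_r,
\end{equation}
where $\grad^\cV$ is the gradient along the fibres.

\begin{proof}[Proof of \textup{(1)}]
Where all $z_j\ne0$, the fibre $(\CP^N,g_{FS},A_D)$ has the local form \eqref{eq:local}, with some data $g_c^0,A_c^0,\zeta_r^0$. Dividing \eqref{eq:schur} by $\det(t-A_D)$ and taking residues shows that $\Theta_i=-P$.

The $K_r$ span the centre of the Lie algebra of $G$, and by \eqref{eq:curv} the curvature of $Q$ takes values in this centre. Over a ball in $S$ the connection therefore differs from a flat one by a central $1$-form. In a suitable trivialisation, $X^\cH=X-\sum\zeta^S_r(X)K_r$ for $1$-forms $\zeta^S_r$ on the ball, and \eqref{eq:curv2} says that $d\zeta^S_r=(-1)^r\omega_S(A_S^{\ell-r}\cdot,\cdot)$. Thus, on a dense set, \eqref{eq:g1} has the form \eqref{eq:local} with
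\[
g_c=g_c^0\oplus g_S,\qquad A_c=A_c^0\oplus A_S,\qquad\zeta_r=\zeta_r^0+\zeta_r^S.
\]
The tensor $g_1$ is non-degenerate everywhere, since $A_S$ has no eigenvalue in $[a_0,a_\ell]$. By Theorem \ref{thm:local}(3) and continuity, $(g_1,J_1)$ is K\"ahler and $A$ is a solution with profile $1$. It is not parallel, because $\tr A$ is not constant. Lemma \ref{lem:twist} gives the statement for every $u$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Scale $g$ as in Theorem \ref{thm:def}. By Lemma \ref{lem:twist} and the observation following it, it is enough to show that a structure with profile $1$ has the form \eqref{eq:g1}.

By Lemma \ref{lem:leaf} all leaves of $\cV$ are compact and simply connected. By Reeb's stability theorem they are the fibres of a smooth fibre bundle $\pi\colon M\to S$ over a closed, connected manifold.

We first construct the structure on $S$. Near a point of $M^\circ$, the K\"ahler manifold $(g_c,\omega_c)$ in \eqref{eq:local} splits locally into two factors, since $A_c$ is parallel. One belongs to the eigenvalues $a_j$ and the other to the remaining eigenvalues. The second factor is the local leaf space of $\cV$. By \eqref{eq:local}, the tensors $J$, $A$ and $g(q(A)^{-1}\cdot,\cdot)$ on $\cH$ are lifted from it. These tensors are smooth on all of $M$, because $q(A)$ is invertible on $\cH$. Their components in a frame of horizontal lifts have vanishing vertical derivatives on $M^\circ$, hence on $M$. So they descend to tensors $J_S$, $A_S$, $g_S$ on $S$. On the dense set $\pi(M^\circ)$, and thus on $S$, the structure $(g_S,J_S)$ is K\"ahler and $A_S$ is parallel. By the definition of $\cH$, $A_S$ has no eigenvalue in $[a_0,a_\ell]$.

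Next consider parallel transport between fibres along $\cH$. It preserves the metrics of the fibres, because these are totally geodesic and orthogonal to $\cH$. It preserves their K\"ahler forms, because $d\omega=0$ and $\omega(\cV,\cH)=0$. It preserves $F$, because $\grad F\in\cV$. The group of holomorphic isometries of $\CP^N$ which preserve $F_D$ is $G$. So the isomorphisms from the standard fibre to the fibres of $\pi$ form a principal $G$-bundle $Q\to S$, we have $M=Q\times_G\CP^N$, and $\cH$ comes from a connection on $Q$. With these data $(g,J,A)$ is given by \eqref{eq:g1}.

It remains to check \eqref{eq:curv}. For a vertical field $U$, the equation $d\omega(X^\cH,Y^\cH,U)=0$ reads
\[
\omega([X^\cH,Y^\cH],U)=U\big(\omega(X^\cH,Y^\cH)\big)=U\big(\omega_S(q(A_S)X,Y)\big).
\]
Hence the vertical part of $[X^\cH,Y^\cH]$ is \eqref{eq:curv2}, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
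By Theorem \ref{thm:main} we may assume $(g,J)=(g_u,J_u)$. The projection to $S$ is holomorphic, since $J_u$ preserves $\cV$ and agrees with $J_1$ on $\cH$. By Lemma \ref{lem:geod} its fibres are totally geodesic and positive definite. They are symplectomorphic to $\CP^N$, so their first Chern class is $N+1$ times an integral K\"ahler class. By \cite{KO} they are biholomorphic to $\CP^N$. A proper holomorphic submersion with isomorphic fibres is locally trivial \cite{FG}. Finally, a line in a fibre is a rational curve on which $c_1(M)$ takes the value $N+1\ne0$.
\end{proof}

\end{document}
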